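\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{Def}{Definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\F{\mathbb{F}}
\newcommand\E{\mathbb{E}}
\newcommand\X{\mathcal{X}}
\newcommand\p{\mathfrak{p}}
\newcommand\ba{\mathbf{a}}
\newcommand\bb{\mathbf{b}}

\title{Coarse embeddings between box spaces\\ of higher rank lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract} We classify the box spaces of $SL_m(\Z)$, $m\geq 3$, up to coarse embedding: one embeds in another exactly when, modulo the center and finitely many terms, its filtration is a subsequence of the other. An analogous criterion holds for every irreducible higher rank lattice. In particular, a continuum of the expanders that Khukhro and Valette distinguished up to coarse equivalence are pairwise incomparable for coarse embeddings.

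For maps from a congruence box space of $SL_m(\Z)$ to one of $SL_n(\Z)$, we find a sharp transition at $n=2m$. If $n<2m$, a coarse embedding must preserve the levels. If $n\geq 2m$ it need not: for instance, $SL_m(\Z/a\Z)$ embeds uniformly in $SL_{2m}(\Z/b\Z)$ whenever $b$ divides $a$ and $a=o(b^2)$. We characterize the pairs of sequences of levels for which an embedding exists for some $n$, and determine the least such $n$ up to a universal factor.
\end{abstract}

\section{Introduction}

A map $f:X\rightarrow Y$ of metric spaces is a {\bf coarse embedding} if there are non-decreasing {\bf control functions} $\rho_\pm:\R^+\rightarrow\R^+$, tending to infinity, with
$$\rho_-(d(x,x'))\leq d(f(x),f(x'))\leq\rho_+(d(x,x'))\qquad(x,x'\in X).$$
We write $X\preceq Y$ when such a map exists. If moreover $Y$ lies in a bounded neighbourhood of $f(X)$, then $f$ is a {\bf coarse equivalence}.

Let $\Gamma$ be a group with a finite symmetric generating set $S$. In this paper a {\bf filtration} of $\Gamma$ is a strictly decreasing sequence $(M_k)_{k>0}$ of normal subgroups of finite index, intersecting trivially. We view $\Gamma/M_k$ as a graph with edges $\{x,xs\}$, $s\in S$. The {\bf box space} $\square_{(M_k)}\Gamma$ is the disjoint union of these {\bf components}, any two of them being placed at a distance at least as large as their diameters. It is an {\bf expander} if the Cheeger constants of its components stay away from $0$, as happens whenever $\Gamma$ has property (T).

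Mendel and Naor \cite{MN} gave the first pair of expanders of which one does not coarsely embed in the other. Hume \cite{Hume} obtained a continuum of pairwise incomparable expanders, as lacunary subsequences of an expander with unbounded girth. Khukhro and Valette (\cite{KV}, Theorem 1) showed that the congruence box spaces of $SL_m(\Z)$ with levels $2^{[ks]}$, where $s\geq 1$ is real and $[.]$ is the integer part, are pairwise not coarsely equivalent. Coarse equivalence is now much better understood. Delabie and Khukhro \cite{DK} proved that coarsely equivalent box spaces of finitely presented groups come from filtrations with eventually isomorphic terms, and Fisher, Nguyen and van Limbeek \cite{FNL} proved a related rigidity theorem for warped cones.

Much less is known about coarse embeddings. Das \cite{Das} showed that a box space of $SL_m(\Z)$ does not embed in one of $SL_n(\Z)$ if $m>n\geq 3$, but his invariants depend only on the groups. Hume's method excludes even regular maps (Lipschitz maps with fibers of bounded size), so it cannot separate the expanders of \cite{KV}: reduction modulo the nearest lower level gives a regular map between any two of them. Finally, the rigidity theorems of Eskin \cite{Esk} and Fisher--Nguyen \cite{FN} concern quasi-isometric embeddings of lattices, whereas a coarse embedding of box spaces can be distorted (\cite{KV}, Example 1).

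Our first result settles the embedding problem for box spaces of $SL_m(\Z)$.

\begin{Thm}\label{SLm} Let $m\geq 3$, and let $(M_k)$, $(N_k)$ be any two filtrations of $SL_m(\Z)$. The following are equivalent:
\begin{enumerate}
\item[i)] $\square_{(M_k)}SL_m(\Z)\preceq\square_{(N_k)}SL_m(\Z)$;
\item[ii)] for every $k\gg 0$, there exists $j$ such that $M_k$ and $N_j$ have the same image in $PSL_m(\Z)$.
\end{enumerate}
\end{Thm}

Next we let the size of the matrices vary. Set $\Gamma_m=SL_m(\Z)$, and let $\Gamma_m(a)$ be the kernel of reduction modulo $a$.

\begin{Def} A {\bf tower} is a strictly increasing sequence $\ba=(a_k)_{k>0}$ of positive integers, each dividing the next. We set $X_m(\ba)=\square_{(\Gamma_m(a_k))}\Gamma_m$. Given a second tower $\bb$, let $d_k$ be the largest term of $\bb$ dividing $a_k$ (with $d_k=1$ if there is none), and set
$$\theta(\ba,\bb)=\limsup_{k\rightarrow\infty}\frac{\log a_k}{\log d_k}\in[1,\infty].$$
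\end{Def}

\begin{Thm}\label{rigid} Let $m\geq 3$ and $2\leq n<2m$. Then $X_m(\ba)\preceq X_n(\bb)$ if and only if $n\geq m$ and all but finitely many terms of $\ba$ occur in $\bb$.
\end{Thm}

The bound $n<2m$ is optimal, by the case $\ell=2$ of the next result.

\begin{Thm}\label{flexible} Let $m\geq 3$ and $\theta=\theta(\ba,\bb)$.
\begin{enumerate}
\item If $X_m(\ba)\preceq X_n(\bb)$, then $\theta\leq\frac{n^2-1}{m^2-1}$.
\item If $n\geq\ell m$ for an integer $\ell\geq 2$ with $\theta<1+[\ell^2/4]$, then $X_m(\ba)\preceq X_n(\bb)$.
\end{enumerate}
Hence $X_m(\ba)\preceq X_n(\bb)$ for some $n$ if and only if $\theta<\infty$, and the least such $n$ lies between $\sqrt{\theta(m^2-1)}$ and $m\lceil 2\sqrt{\theta}\,\rceil$.
\end{Thm}

For the expanders of \cite{KV}, this gives:

\begin{Cor}\label{KVfamily} Set $\ba(s)=(2^{[ks]})_{k>0}$. Let $m\geq 3$, and let $s,t>1$ be such that $1,\frac{1}{s},\frac{1}{t}$ are linearly independent over $\Q$. Then
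$$X_m(\ba(s))\preceq X_n(\ba(t))\Longleftrightarrow n\geq 2m.$$
In particular, the family $(X_m(\ba(s)))_{s>1}$ contains a continuum of expanders with geometric property (T), none of which coarsely embeds in another.
\end{Cor}

Theorem \ref{SLm} comes from a general statement, which covers the Hilbert modular groups as well. It extends the theorem of Delabie and Khukhro from equivalences to embeddings for higher rank lattices, and gives a converse.

\begin{Thm}\label{lattices} Let $G,G'$ be connected semisimple Lie groups of real rank at least $2$, with trivial center and no compact factor, such that $\dim G'\leq\dim G$. Let $\Gamma<G$, $\Lambda<G'$ be irreducible lattices, with filtrations $(M_k)$, $(N_k)$. The following are equivalent:
\begin{enumerate}
\item[i)] $\square_{(M_k)}\Gamma\preceq\square_{(N_k)}\Lambda$;
\item[ii)] for every $k\gg 0$, some isomorphism of Lie groups $G\rightarrow G'$ maps $M_k$ onto one of the $N_j$;
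\item[iii)] for every $k\gg 0$, the group $M_k$ is isomorphic to one of the $N_j$.
\end{enumerate}
\end{Thm}

As in \cite{DK}, a coarse embedding induces homomorphisms $M_k\rightarrow N_j$, and by superrigidity these are algebraic. The difficulty is that superrigidity says nothing uniform in $k$, nor anything about the size of the image. Our main lemma shows that, on most of each component, the embedding stays within a fixed distance of an algebraic map.

Two cases are not settled here. For $n\geq 2m$ and $\theta\geq 2$, there is a gap between the two parts of Theorem \ref{flexible}. For $m=2$, Theorem \ref{SLm} is false, and we do not know whether it remains true for congruence box spaces.

The plan is as follows. Section 2 contains the main lemma. Theorems \ref{lattices} and \ref{SLm} are proved in Section 3, and Theorems \ref{rigid} and \ref{flexible} in Section 4. Section 5 treats examples, including Corollary \ref{KVfamily} and the group $SL_2(\Z)$. Section 6 lists open problems.

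\section{The main lemma}

We first lift a coarse embedding to the groups. The construction is the one underlying the coarse fundamental group in \cite{DK}.

\begin{Lem}\label{lift} Let $\Gamma$ be finitely presented, and let $f:\square_{(M_k)}\Gamma\rightarrow\square_{(N_k)}\Lambda$ be a coarse embedding. There exists $L$ such that, for $k\gg 0$:
\begin{enumerate}
\item[1)] $f$ maps $\Gamma/M_k$ into one component $\Lambda/N_{\alpha(k)}$, and $\alpha(k)\rightarrow\infty$;
\item[2)] this map lifts to an $L$-Lipschitz map $F_k:\Gamma\rightarrow\Lambda$, and there is a homomorphism $\varphi_k:M_k\rightarrow N_{\alpha(k)}$ with
$$F_k(\mu\gamma)=\varphi_k(\mu)F_k(\gamma)\qquad(\mu\in M_k,\ \gamma\in\Gamma);$$
\item[3)] if $\Gamma$ is non-amenable and $\Lambda$ is linear, then $\varphi_k$ is non-trivial.
\end{enumerate}
\end{Lem}

{\bf Proof:} Take an integer $L\geq\rho_+(1)$. The fibers of $f$ have bounded size, so $f(\Gamma/M_k)$ eventually avoids any given component. Almost every component of the target is at distance more than $L$ from the others. Since $\Gamma/M_k$ is connected, (1) follows.

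Present $\Gamma$ as a monoid on $S$, with relators of length at most $\ell$, where $\ell\geq 2$. For $k\gg 0$, no non-trivial element of $N_{\alpha(k)}$ has length at most $\ell L$. So for $x\in\Gamma/M_k$ and $s\in S$ there is a unique $c(x,s)\in\Lambda$ of length at most $L$ with $f(xs)=f(x)c(x,s)$. The product of these elements along a relator lies in $N_{\alpha(k)}$ and has length at most $\ell L$, so it is trivial. Thus $c$ extends to $\Gamma/M_k\times\Gamma$, with $c(x,\gamma\gamma')=c(x,\gamma)c(x\gamma,\gamma')$. If $\lambda\in\Lambda$ represents $f(1)$, then $F_k(\gamma)=\lambda c(1,\gamma)$ and $\varphi_k(\mu)=\lambda c(1,\mu)\lambda^{-1}$ satisfy (2).

If $\varphi_k$ is trivial, $F_k$ descends to an $L$-Lipschitz map $\Gamma/M_k\rightarrow\Lambda$ with lower control function $\rho_-$. Suppose this happens for infinitely many $k$. Translating the images far apart, we get a coarse embedding of a box space of $\Gamma$ into $\Lambda$. Linear groups have property A \cite{GHW}, so this box space has property A. By Guentner's theorem (\cite{Roe}, Proposition 11.39), $\Gamma$ is amenable. This proves (3).
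\hfill$\square$

\medskip
Now let $G,H$ be connected semisimple linear Lie groups without compact factors, and let $\pi:G\rightarrow H$ be a continuous homomorphism. Let $Z$ be the centralizer of $\pi(G)$ in $H$, and let $\X$ be the symmetric space of $H$, with a base point $o$. Let $\Gamma$ be a lattice in $G$, with a filtration $(M_k)$. We write $\E$ for the average over $x\in\Gamma/M_k$.

\begin{Lem}\label{main} Assume that $\square_{(M_k)}\Gamma$ is an expander, or that $\pi$ is onto. Let $\beta_k:\Gamma/M_k\rightarrow\X$ be maps such that, for some constant $L$,
\begin{equation}\label{almost}
d(\beta_k(xs),\pi(s)^{-1}\beta_k(x))\leq L\qquad(k>0,\ x\in\Gamma/M_k,\ s\in S).
\end{equation}
Then there exist $z_k\in Z$ with $\sup_k\E\,d(z_k\beta_k(x),o)^2<\infty$.
\end{Lem}

{\bf Proof:} The conclusion does not depend on $o$. By Mostow's theorem \cite{Mos}, we may choose $o$ so that the Cartan involution at $o$ preserves $\pi(G)$. Let $\mathfrak{k}\oplus\p$ be the corresponding decomposition of the Lie algebra of $H$, and let $\p^\pi$ be the subspace of $\p$ fixed by $Ad\,\pi(G)$.

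We use standard facts on $\X$ (see \cite{Ebe}). The inverse $\log:\X\rightarrow\p$ of the exponential map at $o$ is $1$-Lipschitz, and $|\log y|=d(y,o)$. The action of $H$ extends continuously to the visual compactification $\overline{\X}=\X\cup\Sigma$. Here $\Sigma$ is the unit sphere of $\p$, and $y\rightarrow\xi\in\Sigma$ means that $|\log y|\rightarrow\infty$ and $\log y/|\log y|\rightarrow\xi$.

\begin{itemize}
\item {\it Normalization.} The group $Z$ acts properly on $\X$, and left multiplication by $Z$ preserves (\ref{almost}). So we may assume that $z\mapsto\E\,d(z\beta_k(x),o)^2$ is minimal at $z=1$. Set $A_x=\log\beta_k(x)$ and $T_k^2=\E|A_x|^2$. For $B\in\p^\pi$ we have $\exp(tB)\in Z$, and the derivative of $\E\,d(\beta_k(x),\exp(tB)o)^2$ at $t=0$ is $-2\langle B,\E A_x\rangle$. Hence
\begin{equation}\label{orth}
\E A_x\perp\p^\pi.
\end{equation}
We must show that $(T_k)$ is bounded. Suppose instead that $T_k\rightarrow\infty$ along a subsequence.

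\item {\it An invariant measure at infinity.} Consider the probability measures
$$\nu_k=T_k^{-2}\,\E\big[\,|A_x|^2\,\delta_{\beta_k(x)}\big]$$
on $\overline{\X}$. Passing to a further subsequence, they converge to some $\nu$. The ball of radius $R$ around $o$ has $\nu_k$-measure at most $R^2/T_k^2$, so $\nu$ is carried by $\Sigma$.

Fix $s\in S$ and a continuous function $\chi$ on $\overline{\X}$. By (\ref{almost}), $|A_{xs}|-|A_x|$ is uniformly bounded, so $\E\big||A_{xs}|^2-|A_x|^2\big|=O(T_k)$. Also $\chi(\beta_k(xs))-\chi(\pi(s)^{-1}\beta_k(x))$ tends to $0$, uniformly, as $|A_x|\rightarrow\infty$. As $x\mapsto xs$ is a bijection,
$$\int\chi\,d\nu_k=T_k^{-2}\,\E\big[|A_{xs}|^2\chi(\beta_k(xs))\big]=\int\chi\circ\pi(s)^{-1}\,d\nu_k+o(1).$$
Therefore $\nu$ is $\pi(\Gamma)$-invariant.

\item {\it The measure $\nu$ is carried by $\Sigma\cap\p^\pi$.} We follow Furstenberg's proof of the Borel density theorem \cite{Fur}. The average $\bar{\nu}=\int_{G/\Gamma}\pi(g)_*\nu\,dg$ is a $\pi(G)$-invariant probability measure. If $u\in G$ is unipotent, $\bar{\nu}$-almost every point is recurrent for $\pi(u)$. Each $H$-orbit in $\Sigma$ is a flag manifold, so it embeds equivariantly in a projective space. There, every forward orbit of a unipotent map converges to a fixed point, so recurrent points are fixed. Countably many unipotent elements generate a dense subgroup of $G$. Hence $\bar{\nu}$, and therefore $\nu$, is carried by the fixed points of $\pi(G)$.

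If $\pi(G)$ fixes $\xi\in\Sigma$, it also fixes $-\xi$, being stable under the Cartan involution. The stabilizers of $\xi$ and $-\xi$ are opposite parabolic subgroups, whose intersection is the centralizer of the vector $\xi$. So $\xi\in\p^\pi$.

If $\pi$ is onto, then $\p^\pi=0$ and we have a contradiction. We now assume that the box space is an expander.

\item {\it Conclusion.} For $s\in S$, the functions
$$y\mapsto\frac{d(\log y,\p^\pi)^2}{1+|\log y|^2}\qquad\mbox{and}\qquad y\mapsto\frac{|\log(\pi(s)^{-1}y)-\log y|^2}{1+|\log y|^2}$$
extend continuously to $\overline{\X}$. Their values at $\xi\in\Sigma$ are $d(\xi,\p^\pi)^2$ and $|\pi(s)^{-1}\xi-\xi|^2$, which vanish $\nu$-almost everywhere. So their $\nu_k$-integrals tend to $0$. Using (\ref{almost}) and the fact that $\log$ is $1$-Lipschitz, we get
$$\E\,d(A_x,\p^\pi)^2=o(T_k^2)\qquad\mbox{and}\qquad\E|A_{xs}-A_x|^2=o(T_k^2).$$
The first estimate and (\ref{orth}) give $|\E A_x|=d(\E A_x,\p^\pi)=o(T_k)$. The second one and the Poincar\'e inequality for expanders give $\E|A_x-\E A_x|^2=o(T_k^2)$. Adding up, $T_k^2=o(T_k^2)$, which is absurd.
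\end{itemize}\hfill$\square$

\section{Coarse embeddings and superrigidity}

Let $G,H,\Gamma$ be as in Lemma \ref{main}, with $\Gamma$ finitely presented, and let $\Lambda$ be a finitely generated discrete subgroup of $H$. Let $f:\square_{(M_k)}\Gamma\rightarrow\square_{(N_k)}\Lambda$ be a coarse embedding, with $\alpha,F_k,\varphi_k$ as in Lemma \ref{lift}.

\begin{Prop}\label{trace} Suppose that, for $k\gg 0$, $\varphi_k$ extends to a continuous homomorphism $\pi_k:G\rightarrow H$ with finite kernel, and that the $\pi_k$ fall into finitely many $H$-conjugacy classes. Suppose also that $\square_{(M_k)}\Gamma$ is an expander, or that the $\pi_k$ are onto. Then, for $k\gg 0$:
$$\pi_k^{-1}(N_{\alpha(k)})=M_k\cdot\ker\pi_k.$$
\end{Prop}

{\bf Proof:} Treating the conjugacy classes one at a time, we may assume that $\pi_k=g_k\pi g_k^{-1}$ with $\pi$ fixed. Define $\omega_k(\gamma)\in H$ by
\begin{equation}\label{omega}
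F_k(\gamma)=g_k\,\pi(\gamma)\,\omega_k(\gamma).
\end{equation}
By equivariance of $F_k$, the element $\omega_k(\gamma)$ depends only on the class of $\gamma$ in $\Gamma/M_k$. Since $F_k$ is $L$-Lipschitz, the maps $\beta_k=\omega_k(.)o$ satisfy (\ref{almost}) for some constant. Replacing $g_k$ by $g_kz_k^{-1}$, with $z_k\in Z$, leaves $\pi_k$ unchanged and replaces $\beta_k$ by $z_k\beta_k$. So, by Lemma \ref{main} and Chebyshev's inequality, we may assume that there is a compact set $\Omega\subset H$, independent of $k$, which contains $\omega_k(\gamma)$ for at least $9/10$ of the classes. Call $\gamma$ {\it good} if $\omega_k(\gamma)\in\Omega$.

Fix a relatively compact Borel set $U$, contained in a fundamental domain for the left action of $\Gamma$ on $G$, and carrying $9/10$ of its measure. Set $D=\pi_k^{-1}(N_{\alpha(k)})$ and $D_0=M_k\cdot\ker\pi$. Then $D$ is discrete and contains the lattice $D_0$. The sets $\gamma U$, with $\gamma$ good, cover a proportion at least $(9/10)^2>1/2$ of $M_k\backslash G$, hence also of $D_0\backslash G$.

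Suppose $D\neq D_0$. The covering $D_0\backslash G\rightarrow D\backslash G$ has degree at least $2$, so it is not injective on this set. Thus there are good $\gamma,\gamma'$, elements $u,u'\in U$ and $\delta\in D-D_0$ with $\delta\gamma u=\gamma'u'$. By (\ref{omega}),
$$F_k(\gamma')^{-1}\pi_k(\delta)F_k(\gamma)=\omega_k(\gamma')^{-1}\pi(u'u^{-1})\omega_k(\gamma).$$
The left-hand side is in $\Lambda$ and the right-hand side is in a fixed compact set, so this element has bounded word length. Since $\pi_k(\delta)\in N_{\alpha(k)}$, the images under $f$ of the classes of $\gamma$ and $\gamma'$ are at bounded distance. As $f$ is a coarse embedding, $\gamma'=\mu\gamma\sigma$ with $\mu\in M_k$ and $\sigma$ in a fixed finite subset of $\Gamma$.

Set $\delta'=\mu^{-1}\delta\in D$. Then $\gamma^{-1}\delta'\gamma=\sigma u'u^{-1}$, so
$$F_k(\gamma)^{-1}\pi_k(\delta')F_k(\gamma)=\omega_k(\gamma)^{-1}\pi(\sigma u'u^{-1})\omega_k(\gamma).$$
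This element lies in the normal subgroup $N_{\alpha(k)}$ and in a fixed compact set. For $k\gg 0$ it is therefore trivial. Then $\delta'\in\ker\pi$ and $\delta\in D_0$, a contradiction.
\hfill$\square$

\medskip
We recall the classical results needed for Theorem \ref{lattices}. Let $\Gamma$ be an irreducible lattice in $G$, as in that theorem.
\begin{enumerate}
\item[(a)] The image of a real linear representation of $\Gamma$ has semisimple Zariski closure. A homomorphism with Zariski dense image from $\Gamma$ to a connected, non-compact, adjoint simple Lie group extends continuously to $G$ (Margulis \cite{Mar}, Chapters VII and IX).
\item[(b)] $\Gamma$ is arithmetic \cite{Mar}. So it is finitely presented, and has finitely many conjugacy classes of finite subgroups (\cite{PR}, Chapter 4).
\item[(c)] Only finitely many lattices of $G$ contain $\Gamma$ (Wang \cite{Wang}).
\end{enumerate}

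{\bf Proof of Theorem \ref{lattices}:} Conditions $(ii)$ and $(iii)$ are equivalent by Mostow--Prasad--Margulis strong rigidity.

\medskip
$(i)\Rightarrow(ii)$ Fix $k\gg 0$. By (b), $N_{\alpha(k)}$ is torsion-free, so $\varphi_k(M_k)$ is infinite by Lemma \ref{lift}. Let $J$ be the identity component of its Zariski closure in $G'$, which is semisimple by (a). Let $\bar{J}$ be the quotient of $J$ by its center and its compact factors. A normal subgroup $M'$ of finite index in $M_k$ is mapped into $J$. Its image in $\bar{J}$ is Zariski dense. It is also discrete and infinite, since $J\rightarrow\bar{J}$ has compact kernel.

By (a), the map $M'\rightarrow\bar{J}$ extends to a continuous surjection $\pi_k:G\rightarrow\bar{J}$. If $\pi_k$ killed a factor of $G$, irreducibility would make $\pi_k(M')$ dense in $\bar{J}$. So $\pi_k$ is an isomorphism, and $\dim G'\leq\dim G$ forces $J=\bar{J}=G'$. For $\mu\in M_k$, the element $\pi_k(\mu)^{-1}\varphi_k(\mu)$ centralizes the lattice $\pi_k(M')$, so it is trivial. Thus $\pi_k$ extends $\varphi_k$. Since $Out(G')$ is finite, Proposition \ref{trace} applies, and $\pi_k(M_k)=N_{\alpha(k)}$.

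\medskip
$(ii)\Rightarrow(i)$ Write $\pi_k(M_k)=N_{\alpha(k)}$. The $M_k$ have distinct covolumes and automorphisms of $G$ preserve Haar measure, so $\alpha$ is injective. The normalizer $\Gamma'_k$ of $M_k$ in $G$ is a lattice containing $\Gamma$. It is mapped by $\pi_k$ onto the normalizer $\Lambda'_k$ of $N_{\alpha(k)}$, a lattice containing $\Lambda$. By (c), there are finitely many pairs $(\Gamma'_k,\Lambda'_k)$.

The stabilizer of $\Lambda'_k$ in $Aut(G')$ contains $\Lambda'_k$ with finite index. So, after composing $\pi_k$ with conjugation by an element of $\Lambda'_k$, we may assume that there are finitely many $\pi_k$. The maps
$$\Gamma/M_k\hookrightarrow\Gamma'_k/M_k\stackrel{\pi_k}{\longrightarrow}\Lambda'_k/N_{\alpha(k)}\hookleftarrow\Lambda/N_{\alpha(k)}$$
are then induced by finitely many equivariant quasi-isometries of groups, so they are quasi-isometries with uniform constants. Together they give a coarse embedding.
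\hfill$\square$

\medskip
For $m\geq 3$, we shall use two facts about $\Gamma_m$ (see \cite{Bre,Men,BMS}). First, $\Gamma_m(a)$ is generated by the $\Gamma_m$-conjugates of the elementary matrix $1+aE_{12}$. Second, every normal subgroup $M$ of finite index has a {\it level} $a$: it contains $\Gamma_m(a)$, and its elements are scalar modulo $a$. Note also that $\mathfrak{sl}_m(\Z)$ is spanned by its elements of rank one, and that each of these is $\Gamma_m$-conjugate to a multiple of $E_{12}$.

\medskip
{\bf Proof of Theorem \ref{SLm}:} For $k\gg 0$ we have $-1\notin M_k$, so the images of these $M_k$ form a filtration of $PSL_m(\Z)$. Passing to these images changes the components by uniform quasi-isometries. The same holds for $(N_k)$. By Theorem \ref{lattices}, it is enough to show the following: if $M,N$ are normal subgroups of finite index in $\Gamma_m$ containing its center, and an automorphism of $SL_m(\R)$ maps $M$ onto $N$, then $M=N$.

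Let $a,b$ be the levels of $M,N$. Elements of $M$ are scalar modulo $a$ and $\Gamma_m(a)\subset M$, so $M$ is preserved by $GL_m(\Z)$-conjugation and by inverse transposition. We may therefore assume that $hMh^{-1}=N$ with $h\in GL_m(\R)$.

Consider the nilpotent matrices $X$ of rank one with $1+X\in M$. They are the $\Gamma_m$-conjugates of the non-zero multiples of $aE_{12}$, so they span $a\,\mathfrak{sl}_m(\Z)$. Hence $Ad\,h$ maps $a\,\mathfrak{sl}_m(\Z)$ onto $b\,\mathfrak{sl}_m(\Z)$. As $\det Ad\,h=1$, we get $a=b$. So $h$ normalizes the ring $M_m(\Z)$, which is generated by $\mathfrak{sl}_m(\Z)$. The lattice $h\Z^m$ is then stable under $M_m(\Z)$, hence homothetic to $\Z^m$. Thus $h\in\R^\times GL_m(\Z)$, and $N=M$.
\hfill$\square$

\section{Congruence box spaces}

\subsection{Comparing levels}

\begin{Lem}\label{levels} Let $m\geq 3$, and let $f:X_m(\ba)\rightarrow X_n(\bb)$ be a coarse embedding. For $k\gg 0$, set $a=a_k$ and $b=b_{\alpha(k)}$. There is a non-trivial representation $\pi:SL_m\rightarrow SL_n$, defined over $\Q$, such that
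\begin{equation}\label{preimage}
\Gamma_m(a)\subset\pi^{-1}(\Gamma_n(b))\subset\pm\Gamma_m(a).
\end{equation}
Moreover $b$ divides $a$.
\end{Lem}

{\bf Proof:} We may assume $b\geq 3$. By Theorem 16.2 in \cite{BMS}, $\varphi_k$ agrees with a rational representation $\pi$ on a subgroup of finite index of $\Gamma_m(a)$. Let $u\in\Gamma_m(a)$ be unipotent. Some power of $\varphi_k(u)$ equals the same power of $\pi(u)$, so each eigenvalue $\zeta$ of $\varphi_k(u)$ is a root of unity. Now $(\zeta-1)/b$ is an algebraic integer whose conjugates have modulus less than $1$, so $\zeta=1$. Unipotent matrices have unique unipotent roots, so $\varphi_k(u)=\pi(u)$. As $\Gamma_m(a)$ is generated by unipotents, $\varphi_k=\pi$ on $\Gamma_m(a)$.

By Lemma \ref{lift}, $\pi$ is non-trivial, so its kernel in $SL_m(\R)$ lies in $\{\pm 1\}$. There are finitely many conjugacy classes of continuous homomorphisms $SL_m(\R)\rightarrow SL_n(\R)$, and $X_m(\ba)$ is an expander by property (T). So (\ref{preimage}) follows from Proposition \ref{trace}.

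Let $p$ be a prime dividing $b$. The group $\Gamma_m(a)$ is dense in $K=\{g\in SL_m(\Z_p):g\equiv 1\bmod a\}$, so $\pi(K)\subset 1+bM_n(\Z_p)$. The latter is a pro-$p$ group, while $SL_m(\Z_p)$ is perfect. Hence $K\neq SL_m(\Z_p)$, i.e. $p$ divides $a$.

The non-central element $diag(-1,-1,1,\dots,1)$ is not in $\ker\pi$. So the restriction of $\pi$ to the upper left $SL_2$ has an odd weight, and therefore has the weight $1$. Consequently, the image of $diag(1+a,(1+a)^{-1},1,\dots,1)\in K$ has the eigenvalue $1+a$. This image is congruent to $1$ modulo $b$, so $a\in b\Z_p$. As this holds for every $p$ dividing $b$, we are done.
\hfill$\square$

\subsection{Rigidity for $n<2m$}

\begin{Lem}\label{small} Let $m\geq 3$, $n<2m$, and let $b\geq 3$ divide $a$. If a non-trivial rational representation $\pi:SL_m\rightarrow SL_n$ satisfies (\ref{preimage}), then $a=b$.
\end{Lem}

{\bf Proof:} Suppose that a prime $p$ divides $q=a/b$. We construct $\gamma\in\Gamma_m(a/p)-\Gamma_m(a)$ with $\pi(\gamma)\in\Gamma_n(b)$. Since $\gamma\equiv 1\bmod b$ and $b\geq 3$, such a $\gamma$ is not in $-\Gamma_m(a)$ either, and this contradicts (\ref{preimage}).

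The non-trivial irreducible representations of $SL_m$ of dimension less than $2m$ are the standard one, its dual and, if $m=4$, the exterior square. Composing $\pi$ with inverse transposition if necessary, we may write $\Q^n=W\oplus W'$. Here $W'$ is a trivial representation of some dimension $c$, and either $W\simeq\Q^m$ with $c<m$, or $m=4$ and $W\simeq\Lambda^2\Q^4$ with $c\leq 1$.

Let $A=\Z^n\cap W$, and let $B\supset A$ be the projection of $\Z^n$ to $W$ along $W'$. The group $B/A$ is a quotient of $\Z^n/A\simeq\Z^c$. For $\gamma\in\Gamma_m$, we have
\begin{equation}\label{AB}
\pi(\gamma)\in\Gamma_n(b)\Longleftrightarrow(\pi(\gamma)-1)B\subset bA.
\end{equation}
Let $W_\Z$ be $\Z^m$ or $\Lambda^2\Z^4$. After rescaling the identification of $W$, there is a basis $(f_i)$ of $W_\Z$ such that $B=\bigoplus\lambda_i\Z f_i$, where $\lambda_1=1$ and $\lambda_i$ divides $\lambda_{i+1}$. Let $\bar{A}\subset\bar{B}$ be the images of $A,B$ in $W_\Z/pW_\Z$. Then $\dim\bar{B}/\bar{A}\leq c$.

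Write $X_W$ for the action of $X\in\mathfrak{sl}_m$ on $W$. If $X$ has rank one, $1+tX$ acts on $W$ as $1+tX_W$. Applying (\ref{AB}) to $1+aX$, and then using linearity, we get
\begin{equation}\label{qXB}
qX_WB\subset A\qquad\mbox{for all }X\in\mathfrak{sl}_m(\Z).
\end{equation}

\underline{1st case:} $W=\Q^m$. Since $f_1\in B$ is primitive, (\ref{qXB}) gives $q\Z^m\subset A$. We take $\gamma=1+\frac{a}{p}\,v\otimes\psi$, where $v$ is an integral vector and $\psi$ an integral linear form, both non-zero modulo $p$, with $\psi(v)=0$.

If $\dim\bar{B}<m$, let $v=f_1$ and let $\psi$ be the last coordinate in the basis $(f_i)$. Then $\psi(B)\subset p\Z$, so $(\gamma-1)B\subset a\Z^m\subset bA$. If $\dim\bar{B}=m$, then $\bar{A}\neq 0$ because $c<m$, and we choose $v\in A$. Then $(\gamma-1)B\subset\frac{a}{p}A\subset bA$.

\medskip
\underline{2nd case:} $W=\Lambda^2\Q^4$. The wedge product is a unimodular pairing on $W_\Z$. A primitive $w\in W_\Z$ has the form $e_1\wedge e_2+\kappa\,e_3\wedge e_4$, with $\kappa\in\Z$, in a suitable basis of $\Z^4$. The images of $w$ under $E_{31},E_{41},E_{32},E_{42}$ and $E_{11}-E_{33}$ span the orthogonal $w^\perp$ of $w$ in $W_\Z$. So, by (\ref{qXB}), $qw^\perp\subset A$ for every $w\in B$ which is primitive in $W_\Z$. Set $r=\dim\bar{B}$.

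If $r=1$, then $B\subset\Z w+pW_\Z$ with $w=f_1$. In the above basis, $X=E_{12}$ satisfies $X_Ww=0$ and $X_WW_\Z\subset w^\perp$. So $\gamma=1+\frac{a}{p}X$ satisfies $(\pi(\gamma)-1)B\subset aw^\perp\subset bA$.

If $r\geq 2$, the primitive vectors $f_1$ and $f_1+\lambda_2f_2$ lie in $B$ and are independent modulo $p$. The sum of their orthogonals has finite index $e$ in $W_\Z$, with $e$ prime to $p$. Hence $eqW_\Z\subset A$. Set $t=ea/p$. An element $\gamma\in\Gamma_4(t)$ acts on $W$ as $1+tY$, with $Y\in End(W_\Z)$. If $Y\bar{B}\subset\bar{A}$, then
$$(\pi(\gamma)-1)B\subset tA+eaW_\Z\subset bA.$$
As $\Gamma_4(t)\cap\Gamma_4(a)=\Gamma_4(pt)$, it remains to find a non-trivial class in $\Gamma_4(t)/\Gamma_4(pt)$ with $Y\bar{B}\subset\bar{A}$.
\begin{itemize}
\item If $p$ divides $t$, this quotient is identified with $\mathfrak{sl}_4(\Z/p\Z)$ by $1+tX\mapsto X$, and $Y\equiv X_W\bmod p$. We are imposing $r(6-\dim\bar{A})\leq r(7-r)\leq 12$ linear conditions on a space of dimension $15$, so a non-zero solution exists.
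\item Otherwise the quotient is $SL_4(\Z/p\Z)$. Choose a non-zero linear form $\psi$ on $\bar{B}$ with $\ker\psi\subset\bar{A}$. Any element fixing the pair $(\bar{B},\psi)$ is a solution. The number of pairs consisting of an $r$-dimensional subspace of $(\Z/p\Z)^6$ and a non-zero form on it is largest for $r=3$ or $4$, when it is
$$\frac{(p^6-1)(p^5-1)(p^4-1)}{(p^2-1)(p-1)}<p^6(p^2-1)(p^3-1)(p^4-1)=|SL_4(\Z/p\Z)|.$$
So the stabilizer of $(\bar{B},\psi)$ is non-trivial.
\end{itemize}\hfill$\square$

\medskip
{\bf Proof of Theorem \ref{rigid}:} Suppose $X_m(\ba)\preceq X_n(\bb)$. The representation in Lemma \ref{levels} is non-trivial, so $n\geq m$. By Lemma \ref{small}, $a_k=b_{\alpha(k)}$ for $k\gg 0$.

Conversely, consider the upper left inclusions $SL_m(\Z/a\Z)\rightarrow SL_n(\Z/a\Z)$. They are uniformly Lipschitz. If $diag(g,1)$ has length at most $R$, then $g$ lifts to an integral matrix with entries bounded in terms of $R$. For large $a$ this lift has determinant $1$, so the length of $g$ is bounded in terms of $R$. These inclusions therefore give a coarse embedding.
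\hfill$\square$

\subsection{Flexibility for $n\geq 2m$}

We now construct embeddings which lower the level. The idea is to keep $g$ modulo $d_k$, and to store approximate ``digits'' of $g$ modulo $a_k$ in a unipotent block. The errors stay bounded because the linear action of $\Gamma_m$ on a torus has a bounded cocycle. Compact invariant sets also give rise to non-algebraic embeddings in \cite{FN}, in a different setting.

\begin{Prop}\label{digits} Let $m\geq 2$, $u,v\geq 1$ and $n\geq(u+v)m$. If $a_k=o(d_k^{\,uv+1})$, then $X_m(\ba)\preceq X_n(\bb)$.
\end{Prop}

{\bf Proof:} Set $r=uv$. The hypothesis forces $d_k\rightarrow\infty$, and we may ignore finitely many $k$. Write $a=a_k$, $d=d_k$, $\eta=a/d^{r+1}$ and $Q=\lceil\eta^{1/r}d\rceil$. As $k\rightarrow\infty$, we have
\begin{equation}\label{Q}
\frac{Q}{d}\rightarrow 0\qquad\mbox{and}\qquad\frac{d^2Q^{r-1}}{a}\geq\eta^{-1/r}\rightarrow\infty.
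\end{equation}
For $g\in M_m(\Z/a\Z)$ and $1\leq i\leq r$, set $\tau_i(g)=\frac{dQ^{i-1}}{a}\,g\in M_m(\R/d\Z)$. The map $\tau_i$ is additive and commutes with right multiplication by integral matrices. Let $T_i(g)\in M_m(\Z/d\Z)$ be its entrywise integer part.

Arrange the $T_i(g)$ in a $u\times v$ array of blocks, and add zero rows to get a matrix $T(g)$ of size $(n-vm)\times vm$. Let $g^{\oplus v}$ be block diagonal with $v$ copies of $g$. Since $d$ divides $a$, we can define
$$f_k:SL_m(\Z/a\Z)\rightarrow SL_n(\Z/d\Z),\qquad f_k(g)=\left(\begin{array}{cc}1 & T(g)\\ 0 & g^{\oplus v}\end{array}\right).$$
Suppose that $g'\equiv g\gamma\bmod d$, with $\gamma\in\Gamma_m$. Then
\begin{equation}\label{quotient}
f_k(g)^{-1}f_k(g')=\left(\begin{array}{cc}1 & P\\ 0 & \gamma^{\oplus v}\end{array}\right),
\end{equation}
where $P=T(g')-T(g)\gamma^{\oplus v}$. The $i$-th block of $P$ differs from $\tau_i(g'-g\gamma)$ by a matrix whose entries are bounded in terms of $\gamma$ alone.

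\begin{itemize}
\item {\it Upper bound.} If $g'=gs$ with $s\in S$, then (\ref{quotient}) is the reduction of one of finitely many elements of $\Gamma_n$. So the $f_k$ are uniformly Lipschitz.

\item {\it Lower bound.} Fix $R$, and suppose that $f_k(g)$ and $f_k(g')$ are at distance at most $R$. Then $f_k(g)^{-1}f_k(g')$ lifts to an integral matrix with entries bounded in terms of $R$. Let $\gamma$ be the last diagonal $m\times m$ block of this lift. Then $g'\equiv g\gamma\bmod d$, and $\det\gamma=1$ for $k\gg 0$.

Let $x\in\R/\Z$ be an entry of $(g'-g\gamma)/a$, and let $\|.\|$ denote the distance to $0$ in $\R/\Z$. By (\ref{quotient}), there is $C=C(R)$ with $\|Q^{i-1}x\|\leq C/d$ for $1\leq i\leq r$. For $k\gg 0$ we have $QC/d\leq 1/2$, so $\|Q^ix\|=Q\|Q^{i-1}x\|$ for $1\leq i<r$. By (\ref{Q}), for $k\gg 0$,
$$\|x\|\leq\frac{C}{dQ^{r-1}}<\frac{d}{a}.$$
But $x$ is a multiple of $d/a$, since $g'\equiv g\gamma\bmod d$. So $x=0$. Hence $g'=g\gamma$, and the distance from $g$ to $g'$ is bounded in terms of $R$.

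\item {\it Separating the components.} Several $k$ may share the same value of $d_k$. Replace $f_k$ by its left translate by $1+k[\sqrt{d_k}]E_{12}$, which does not affect the two bounds above. If $k\neq l$ and $d_k=d_l=d$, the $(1,2)$-entry of $f_k(g)^{-1}f_l(g')$ is now $(l-k)[\sqrt{d}]$. Since $a_k\geq 2^{k-1}$, we have $k,l=O(\log d)$. For large $d$, the absolute value of this entry therefore lies between $[\sqrt{d}]$ and $d/2$. So the distance between the images of $f_k$ and $f_l$ tends to infinity with $d$.
\end{itemize}
Together, the $f_k$ form a coarse embedding.
\hfill$\square$

\medskip
{\bf Proof of Theorem \ref{flexible}:} (1) By Lemma \ref{levels}, $b_{\alpha(k)}$ divides $a_k$, so $b_{\alpha(k)}\leq d_k$. A coarse embedding has fibers of bounded size, and
$$|SL_m(\Z/a\Z)|=a^{m^2-1}\prod_{p|a}\prod_{i=2}^m(1-p^{-i})$$
lies within a constant factor of $a^{m^2-1}$. Hence $a_k^{m^2-1}=O(d_k^{\,n^2-1})$, which gives the bound on $\theta$.

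(2) Apply Proposition \ref{digits} with $u=[\ell/2]$ and $v=\ell-u$, so that $uv=[\ell^2/4]$. The last assertion of the theorem follows by taking $\ell=\lceil 2\sqrt{\theta}\,\rceil$.
\hfill$\square$

\section{Examples}

\subsection{The expanders of Khukhro and Valette}

{\bf Proof of Corollary \ref{KVfamily}:} For the towers $\ba(s),\ba(t)$, the ratio $a_k/d_k$ is bounded, so $\theta=1$. Theorem \ref{flexible} then gives an embedding for every $n\geq 2m$.

A positive integer $i$ is of the form $[ks]$ if and only if the fractional part of $-i/s$ is less than $1/s$. By Kronecker's theorem, the points $(-i/s,-i/t)$ are dense in $\R^2/\Z^2$. So infinitely many terms of $\ba(s)$ do not occur in $\ba(t)$, and Theorem \ref{rigid} excludes $n<2m$.

For the last statement, take a $\Q$-basis of $\R$ consisting of $1$ and of elements of $]0,1[$, and let $1/s$ run over the latter. Box spaces of $\Gamma_m$ have geometric property (T) by \cite{WY}.
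\hfill$\square$

\medskip
More generally, by Theorem \ref{rigid}, the congruence box spaces of $\Gamma_m$ whose levels are powers of $2$ are ordered by $\preceq$ exactly as the infinite sets of positive integers are ordered by inclusion modulo finite sets.

\subsection{Hilbert modular groups}

Theorem 2 in \cite{KV} distinguishes the box spaces of the groups $SL_2(\Z[\sqrt{p}])$ up to coarse equivalence. The same holds for embeddings.

\begin{Cor} If $p,q$ are distinct primes, no box space of $SL_2(\Z[\sqrt{p}])$ coarsely embeds in a box space of $SL_2(\Z[\sqrt{q}])$.
\end{Cor}

{\bf Proof:} Modulo their centers, both groups are irreducible lattices in $PSL_2(\R)^2$. By Theorem \ref{lattices}, an embedding would give isomorphic subgroups of finite index. The two groups would then be quasi-isometric, contrary to \cite{FS}.
\hfill$\square$

\subsection{The group $SL_2(\Z)$}

\begin{Prop} There are filtrations $(M_k)$, $(N_k)$ of $\Gamma_2$ such that $\square_{(M_k)}\Gamma_2\preceq\square_{(N_k)}\Gamma_2$, although no $M_k$ is isomorphic to any $N_j$.
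\end{Prop}

{\bf Proof:} The normal subgroups $[\Gamma_2,\Gamma_2]\simeq\F_2$ and $\Gamma_2(3)\simeq\F_3$ are free and of finite index. For a group $F$, let $V(F)$ be the subgroup generated by the squares. Set $M_k=V^k(\F_2)$ and $N_k=V^k(\F_3)$; these are filtrations of $\Gamma_2$. Abstractly $\F_2$ is a retract of $\F_3$, so $\F_2/M_k$ embeds isometrically in $\F_3/N_k$ for the standard generators. This gives the coarse embedding.

By Schreier's formula, $V$ changes the rank $r$ of a free group into $1+2^r(r-1)$. This function is strictly increasing and maps $2$ to $5$. As $2<3<5$, the rank of $N_k$ lies strictly between those of $M_k$ and $M_{k+1}$.
\hfill$\square$

\medskip
A continuum of incomparable congruence box spaces still exists for $m=2$. It is obtained from lacunary levels, which is Hume's idea \cite{Hume}.

\begin{Prop}\label{lacunary} Let $\ba,\bb$ be subsequences of $(2^{i!})_{i>0}$. Then $X_2(\ba)\preceq X_2(\bb)$ if and only if all but finitely many terms of $\ba$ occur in $\bb$.
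\end{Prop}

{\bf Proof:} The condition is clearly sufficient. Given an embedding, set $a=a_k$ and $b=b_{\alpha(k)}$ for $k\gg 0$. Counting vertices gives $\log a=O(\log b)$. By Selberg's theorem (see \cite{Lub}), $X_2(\ba)$ is an expander, so $\Gamma_2/\Gamma_2(a)$ has diameter $O(\log a)$. Hence $\Gamma_2(a)$ is generated by elements of length $O(\log a)$.

By Lemma \ref{lift}, one of these generators $\mu$ has $\varphi_k(\mu)\neq 1$. Then $F_k(1)^{-1}F_k(\mu)$ is a non-trivial element of $\Gamma_2(b)$, of length $O(\log a)$. It has an entry of absolute value at least $b-1$, so $\log b=O(\log a)$. For levels of the form $2^{i!}$, these two estimates force $a=b$ when $k\gg 0$.
\hfill$\square$

\section{Open Problems}

\begin{itemize}
\item Does Proposition \ref{lacunary} hold for arbitrary towers? This would extend the case $m=n$ of Theorem \ref{rigid} to $m=2$.
\item For $n\geq 2m$, what is the supremum of $\theta(\ba,\bb)$ over all pairs with $X_m(\ba)\preceq X_n(\bb)$? For large $n/m$, Theorem \ref{flexible} places it between roughly $\frac{n^2}{4m^2}$ and $\frac{n^2}{m^2-1}$.
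\item Does Theorem \ref{lattices} hold for non-uniform lattices in rank one groups other than $PSL_2(\R)$?
\end{itemize}

\end{document}
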